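\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\topdeg}{\operatorname{top}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\sd}{\mathbin{\triangle}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the regularity formula for Eulerian ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neves proved that the Castelnuovo--Mumford regularity of the Eulerian ideal of a graph is the maximum cardinality of a parity join. Earlier proofs first construct a Gr\"obner basis and then classify standard monomials. We give a half-page proof that needs neither step, nor any generators of the ideal. The degree $d$ part of the quotient ring has a basis indexed by the mod $2$ sums of $d$ edges. The regularity is the last $d$ for which some sum of $d$ edges is not a sum of $d-2$ edges. The proof works over every field and for all uniform hypergraphs.
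\end{abstract}
\maketitle

\section{The theorem}

Let $K$ be any field. Let $V$ be a finite set and $E$ a nonempty set of $k$-element subsets of $V$, called edges, where $k\ge2$. Simple graphs are the case $k=2$. For $T\subseteq V$ put $x_T=\prod_{v\in T}x_v$. Let $S=K[t_h:h\in E]$ have the standard grading, and define $\varphi\colon S\to K[x_v:v\in V]$ by $\varphi(t_h)=x_h$. The \emph{Eulerian ideal} is the homogeneous ideal
\[
I=\varphi^{-1}(x_v^2-x_w^2: v,w\in V).
\]
Put $R=S/I$. The regularity of a graded module with Betti numbers $\beta_{ij}$ is $\max\{j-i:\beta_{ij}\neq0\}$. Thus $\reg I=\reg R+1$. As in \cite{N}, we take this equality as the definition when $I=0$.

We add subsets of $V$ modulo $2$, so $+$ denotes their symmetric difference. For $J\subseteq E$, the sum $\partial J=\sum_{h\in J}h$ is the set of vertices of odd degree in $J$.
\begin{itemize}
\item $J$ is a \emph{$T$-join} if $\partial J=T$. Its \emph{parity} is $|J|\bmod 2$. It is a \emph{minimum fixed parity $T$-join} if no $T$-join of the same parity has fewer edges.
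\item $C\subseteq E$ is \emph{even Eulerian} if $\partial C=\emptyset$ and $|C|$ is even.
\item $J$ is a \emph{parity join} if $|J\cap C|\le |C|/2$ for every even Eulerian $C$.
\end{itemize}

\begin{theorem}[Neves for graphs; Neves--Varej\~ao for all $k$]\label{main}
The regularity of $I$ is the maximum cardinality of a minimum fixed parity $T$-join, over all $T\subseteq V$. Equivalently, it is the maximum cardinality of a parity join.
\end{theorem}

\subsection*{Previous proofs}
Neves, Vaz Pinto and Villarreal \cite{NVV} introduced $I$ and proved the theorem for bipartite graphs. Neves \cite[Theorem~4.13]{N} proved it for all graphs. Starting from the results of \cite{NVV}, he obtains a Gr\"obner basis of $I$ by a case analysis of S-polynomials. He then studies division by this basis and classifies the standard monomials of $(I,t_e)$, where $e$ is an edge.

The simplest earlier proof I know is that of Neves and Varej\~ao \cite[Theorem~6.5]{NV}. Its steps are as follows.
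\begin{enumerate}
\item Show by elimination that $I$ is binomial, and characterize its binomials.
\item Obtain a Gr\"obner basis by an inductive reduction argument and Buchberger's criterion.
\item Identify the standard monomials of $(I,t_e^2)$ with ``reduced'' parity joins, which depend on an ordering of $E$.
\item Show, using a second Gr\"obner basis, that monomials are nonzerodivisors on $R$.
\item Compare reduced parity joins with all parity joins, and read the regularity off the Hilbert series.
\end{enumerate}
The later description of $S/(I,t_e^2)$ in \cite[\S2]{Nsoc} also rests on the Gr\"obner basis of~$I$.

\subsection*{What is new}
The contribution of this note is the proof. By definition, $R$ is a subring of $K[x_v:v\in V]/(x_v^2-x_w^2:v,w\in V)$. This larger ring has an evident basis, and $R$ is spanned by a subset of that basis. This observation replaces steps (1)--(4) and removes the need for reduced parity joins. The proof uses no generators of $I$, no monomial order and no earlier result on Eulerian ideals. Its only other input is a textbook fact about regularity, which we also prove. Section~\ref{rest}, which is not needed for Theorem~\ref{main}, recovers the other main results of \cite{N} from the same observation.

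Three ideas are borrowed. Reducing modulo $t_e^2$ rather than $t_e$ comes from \cite{NV}. The equivalence of the two descriptions in Theorem~\ref{main} is \cite[Lemma~4.12]{N}, where it is credited to Seb\H{o}; we repeat the short argument. Viewing the sizes of iterated sumsets as a Hilbert function goes back to Khovanskii \cite{Kh}; see also \cite{EM}.

\section{The proof}\label{proof}

For a nonzero finite-dimensional graded vector space $M$, let $\topdeg M$ be the largest $d$ with $M_d\ne0$. The following standard fact holds for any proper homogeneous ideal $I\subset S$, with $R=S/I$ (cf.\ \cite[Proposition~4.14]{E2}).

\begin{lemma}\label{standard}
If a linear form $\ell$ is a nonzerodivisor on $R$ and $\dim_K R/\ell^2R<\infty$, then $\reg I=\topdeg(R/\ell^2R)$.
\end{lemma}

\begin{proof}
Put $N=R/\ell R$ and $s=\topdeg N$. The exact sequence
\[
0\to N(-1)\xrightarrow{\ \ell\ }R/\ell^2R\to N\to0
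\]
gives $\topdeg(R/\ell^2R)=s+1$, so we need $\reg R=s$. As $\ell$ is a nonzerodivisor, the Betti numbers of $R$ over $S$ are those of $N$ over $S/(\ell)$, a polynomial ring in, say, $n$ variables. They are therefore given by the homology of the Koszul complex $N\otimes\bigwedge^\bullet K^n$. Its $i$th term vanishes in degrees above $s+i$, so $\reg R\le s$. Its $n$th homology contains $N_s\otimes\bigwedge^nK^n\neq0$ in degree $s+n$, so $\reg R\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let
\[
\Sigma_d=\{h_1+\dots+h_d: h_1,\dots,h_d\in E\}
\]
be the set of sums of $d$ edges, with repetitions allowed. Here $\Sigma_0=\{\emptyset\}$, and $\Sigma_d$ is empty for $d<0$. Repeated edges can be cancelled or inserted in pairs, so
\begin{equation}\label{joins}
T\in\Sigma_d\iff\text{some $T$-join $J$ has $|J|\le d$ and $|J|\equiv d \pmod 2$.}
\end{equation}

By the definition of $I$, the map $\varphi$ embeds $R$ in
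\[
\frac{K[x_v:v\in V]}{(x_v^2-x_w^2:v,w\in V)}\;\cong\;\frac{K[u][x_v:v\in V]}{(x_v^2-u:v\in V)} .
\]
This ring arises from $K[u]$ by successively adjoining roots of monic quadratics. So the elements $u^ax_T$, with $a\ge0$ and $T\subseteq V$, form a $K$-basis of it. The monomial $t_{h_1}\cdots t_{h_d}$ maps to the basis element
\[
b_{d,T}=u^{(kd-|T|)/2}\,x_T,\qquad\text{where } T=h_1+\dots+h_d .
\]
Hence
\begin{equation}\label{basis}
\{b_{d,T}:T\in\Sigma_d\}\ \text{ is a $K$-basis of }R_d .
\end{equation}

Fix an edge $e$. Since $e+e=\emptyset$, we have $t_e^2\,b_{d-2,T}=b_{d,T}$ for $T\in\Sigma_{d-2}$. So multiplication by $t_e^2$ acts on these bases as the inclusion $\Sigma_{d-2}\subseteq\Sigma_d$. It follows that $t_e$ is a nonzerodivisor on $R$, and that
\[
\dim_K(R/t_e^2R)_d=|\Sigma_d\setminus\Sigma_{d-2}| .
\]
By \eqref{joins}, $T$ lies in $\Sigma_d\setminus\Sigma_{d-2}$ exactly when there is a minimum fixed parity $T$-join with $d$ edges. So $R/t_e^2R$ is finite-dimensional, and its top degree is the maximum cardinality of a minimum fixed parity $T$-join. By Lemma~\ref{standard}, this number is $\reg I$.

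Finally, let $J$ be a $T$-join. The $T$-joins of the same parity are the sets $J\sd C$ with $C$ even Eulerian, and $|J\sd C|=|J|+|C|-2|J\cap C|$. So $J$ is a minimum fixed parity $T$-join if and only if it is a parity join.
\end{proof}

\section{The degree, the Gr\"obner basis and the standard monomials}\label{rest}

We now deduce from \eqref{joins} and \eqref{basis} the remaining main results of \cite{N}, namely its Proposition~4.10 and Theorems~3.3, 4.3 and~4.9. No S-polynomials are needed.

Call a $T$-join of parity $p\in\mathbb Z/2$ a \emph{$(T,p)$-join}. Let $P$ be the set of pairs $(T,p)$ for which one exists, and let $\tau_p(T)$ be the least cardinality of a $(T,p)$-join. The Hilbert series below is known from \cite[Corollary~5.9]{NV} and \cite[Corollary~2.13]{Nsoc}.

\begin{corollary}
The ring $R$ is Cohen--Macaulay of dimension one and degree $|P|/2$, with Hilbert series
\[
H(z)=\frac{1}{1-z^2}\sum_{(T,p)\in P}z^{\tau_p(T)} .
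\]
For a graph with $c$ connected components, the degree is $2^{|V|-c-1}$ if the graph is bipartite, and $2^{|V|-c}$ otherwise.
\end{corollary}

\begin{proof}
By \eqref{joins} and \eqref{basis}, each $(T,p)\in P$ contributes one basis element in each of the degrees $\tau_p(T),\tau_p(T)+2,\dots$. This gives $H(z)$. So $R$ has dimension one and degree $\lim_{z\to1}(1-z)H(z)=|P|/2$. It is Cohen--Macaulay because $t_e$ is a nonzerodivisor.

The set $P$ is the image of the $\mathbb F_2$-linear map $J\mapsto(\partial J,|J|\bmod 2)$. For a graph, $\partial$ has rank $|V|-c$ and its kernel is the cycle space. The parity vanishes on this kernel exactly when the graph is bipartite. So $|P|=2^{|V|-c}$ in the bipartite case, and $|P|=2^{|V|-c+1}$ otherwise.
\end{proof}

Order $E$ arbitrarily, let $e$ be the last edge, and let $\prec$ be the resulting graded reverse lexicographic order. Thus, of two monomials of equal degree, the smaller one has the larger exponent in the last variable where they differ. A monomial is \emph{standard} for an ideal if it is not in the initial ideal.

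Write $t_J=\prod_{h\in J}t_h$. For $(T,p)\in P$, let $J(T,p)$ be the $(T,p)$-join $J$ for which $t_J$ is least. It has $\tau_p(T)$ edges, because $\prec$ refines the degree.

\begin{corollary}\leavevmode
\begin{enumerate}
\item[(a)] The normal form of $t_{h_1}\cdots t_{h_d}$ modulo $I$ is $t_e^{\,d-\tau_p(T)}\,t_{J(T,p)}$, where $T=h_1+\dots+h_d$ and $p=d\bmod2$.
\item[(b)] A Gr\"obner basis of $I$ is given by the binomials $t_h^2-t_{h'}^2$ with $h,h'\in E$, together with the binomials $t_A-t_{C\setminus A}$, where $C\ne\emptyset$ is even Eulerian and $A\subset C$ has $|C|/2$ elements.
\item[(c)] The standard monomials of $(I,t_e)$ are the $t_{J(T,p)}$ for those $(T,p)\in P$ with $\tau_{p+1}(T+e)=\tau_p(T)+1$. In particular, they are in bijection with these pairs.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Call two monomials equivalent if they have the same image $b_{d,T}$. By \eqref{basis}, a polynomial lies in $I$ exactly when its coefficients sum to zero on each equivalence class. So a monomial is standard for $I$ exactly when it is the least in its class.

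The least monomial in a class is not divisible by $t_h^2$ for any $h\ne e$, since $t_h^2$ could be replaced by $t_e^2$. So it has the form $t_e^{\,d-|J|}t_J$, where $J$ is a $(T,p)$-join with $|J|\le d$. Monomials of this form are ordered in the same way as the $t_J$. This is clear for two joins of equal size. Otherwise the sizes differ by at least $2$, so the smaller join gives the larger exponent of $t_e$. Hence the least monomial has $J=J(T,p)$.

(b) Each listed binomial is a difference of equivalent monomials, so it lies in $I$. Let $m\in\init(I)$ be a monomial. If $t_h^2$ divides $m$ for some $h\neq e$, then the leading term of $t_h^2-t_e^2$ divides $m$. Otherwise $m=t_e^{2a}t_J$ for some $a\geq0$ and some $(T,p)$-join $J$. By (a), $J$ differs from $J^*=J(T,p)$. Let $f$ be the last edge of the nonempty even Eulerian set $C=J\sd J^*$.

If $|J|>|J^*|$, then $|J\cap C|>|C|/2$. If $|J|=|J^*|$, then $|J\cap C|=|C|/2$, and $f\notin J$ because $t_{J^*}\prec t_J$. In both cases there is a set $A\subseteq(J\cap C)\setminus\{f\}$ with $|C|/2$ elements. The leading term of $t_A-t_{C\setminus A}$ is $t_A$, which divides $m$.

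(c) For a homogeneous ideal and the reverse lexicographic order with $t_e$ last, one has $\init(I,t_e)=(\init(I),t_e)$ \cite[Proposition~15.12]{E1}. So by (a), the standard monomials of $(I,t_e)$ are the $t_{J(T,p)}$ with $e\notin J(T,p)$. By the definition of $\prec$, this condition says that no minimum $(T,p)$-join contains $e$.

The map $J\mapsto J\sd\{e\}$ is a bijection from the $(T,p)$-joins to the $(T+e,p+1)$-joins. It lowers the size by one if $e\in J$ and raises it by one if not. A $(T,p)$-join that is not minimum has at least $\tau_p(T)+2$ edges. So $\tau_{p+1}(T+e)$ equals $\tau_p(T)-1$ if some minimum $(T,p)$-join contains $e$, and equals $\tau_p(T)+1$ otherwise.
\end{proof}

\begin{thebibliography}{9}

\bibitem{E1} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{E2} D.~Eisenbud, \emph{The Geometry of Syzygies}, Graduate Texts in Mathematics 229, Springer, 2005.

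\bibitem{EM} S.~Eliahou and E.~Mazumdar, \emph{Iterated sumsets and Hilbert functions}, arXiv:2006.08998.

\bibitem{Kh} A.~G.~Khovanskii, \emph{Newton polyhedron, Hilbert polynomial, and sums of finite sets}, Funct. Anal. Appl. 26 (1992), 276--281.

\bibitem{N} J.~Neves, \emph{Eulerian ideals}, arXiv:2011.03416.

\bibitem{Nsoc} J.~Neves, \emph{On the socle of Artinian algebras associated to graphs}, arXiv:2303.02019.

\bibitem{NV} J.~Neves and G.~Varej\~ao, \emph{Degree and regularity of Eulerian ideals of hypergraphs}, Electron. J. Combin. 29 (2022), no.~4, P4.3. Result numbers refer to arXiv:2202.07000.

\bibitem{NVV} J.~Neves, M.~Vaz Pinto and R.~H.~Villarreal, \emph{Joins, ears and Castelnuovo--Mumford regularity}, J. Algebra 560 (2020), 67--88.

\end{thebibliography}
\end{document}
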